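\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,dsfont,enumerate,hyperref}

\title[Directional discrepancy via random strips]{An elementary lower bound for the directional discrepancy over an interval of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K38}
\keywords{discrepancy, rotated rectangles, second moment method}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathds{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\RO}{\mathcal{R}_{\Omega}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{abstract}
We give a one-page proof, without Fourier analysis, that any $N$ points in the unit square have discrepancy at least $\frac18(\theta N)^{1/5}$ with respect to rectangles rotated by angles in $[-\theta,\theta]$. This is the $N^{1/5}$ bound of Bilyk and Mastrianni with a corrected dependence on $\theta$. A separate construction shows that this dependence is optimal up to a factor $\log N$, and that their formulation with an absolute constant for all $N\gtrsim\theta^{-5}$ is false.
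\end{abstract}

\maketitle

\section{Introduction}

This note is about the discrepancy of planar point sets with respect to rotated rectangles. Given a set of angles $\Omega\subset[-\frac\pi4,\frac\pi4]$, write $\RO$ for the family of closed rectangles in $\mathbb R^2$ having a side whose angle with the $x$-axis belongs to $\Omega$. For a set $P\subset[0,1]^2$ of $N$ points, put
\[
D(P,\RO)=\sup_{R\in\RO}\big|\,|P\cap R|-N\vol(R\cap[0,1]^2)\big|,
\qquad
D(N,\RO)=\inf_{|P|=N}D(P,\RO).
\]
The classical results concern the smallest and the largest $\Omega$; see \cite{Matousek} for an account.
\begin{itemize}
\item \textbf{One direction.} For $\Omega=\{0\}$ the order of $D(N,\RO)$ is $\log N$. The lower bound is Schmidt's \cite{Schmidt72}.
\item \textbf{Every direction.} For $\Omega=[-\frac\pi4,\frac\pi4]$, Beck \cite{Beck} showed that the order lies between $N^{1/4}$ and $N^{1/4}\sqrt{\log N}$.
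\end{itemize}

Upper bounds for various thin sets of directions appear in \cite{BMPS}. For an interval $\Omega=[-\theta,\theta]$, Bilyk and Mastrianni \cite{BM} obtained a lower bound of order $N^{1/5}$ by adapting a method of Brandolini and Travaglini \cite{BT}. Beretti \cite{Beretti} extended this to convex bodies and showed that the exponent is sharp for the quadratic discrepancy. Bramati, Brandolini and Monguzzi \cite{BBM} took the method to higher dimensions. All these proofs use lower bounds for averaged Fourier transforms, a covering of a sector of frequencies by rotated boxes, and the Cassels--Montgomery inequality for exponential sums \cite{Montgomery}. We replace the three steps by one variance computation.

\begin{theorem}\label{thm:lower}
Let $\Omega=[-\theta,\theta]$ with $0<\theta<\frac\pi4$. For every $N\ge1$,
\[
D(N,\RO)\ge\tfrac18\,\theta^{1/5}N^{1/5}.
\]
\end{theorem}

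This contains the result announced in the abstract of \cite{BM}, and it improves the bound $c'\theta N^{1/5}$ of \cite[Corollary 1.2]{BM}. Theorem 1.1 of \cite{BM} asserts more uniformity, namely
\begin{equation}\label{eq:claim}
D(N,\RO)\ge cN^{1/5}\qquad\text{whenever } N\ge\gamma\theta^{-5}.
\end{equation}
There $c$ is stated to be independent of $\theta$, and $\gamma$ is derived and used as an absolute constant. We do not prove \eqref{eq:claim}, because with such constants it is false. The factor $\theta^{1/5}$ in Theorem \ref{thm:lower} is necessary, up to a logarithm of $N$.

\begin{theorem}\label{thm:upper}
Let $M\ge2$ and $n\ge1$ be integers, and let $\theta=\frac1{4M}$, $\Omega=[-\theta,\theta]$ and $N=n^5M^6$. Then, with an absolute constant $C$,
\[
D(N,\RO)\le C\,\theta^{1/5}N^{1/5}\log N .
\]
\end{theorem}

\begin{corollary}\label{cor:false}
There are no constants $c,\gamma>0$ for which \eqref{eq:claim} holds for all $\theta\in(0,\frac\pi4)$. The same is true with any power of $1/\theta$ in place of $\theta^{-5}$.
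\end{corollary}

The idea behind Theorem \ref{thm:lower} is to count the points of $P$ in a random thin strip. A strip conditioned to pass through a point of $P$ contains that point. We show that on average it also contains almost as many \emph{other} points as an unconditioned strip does. The variance of the count is therefore at least half of its mean, and this forces a large discrepancy.

The ingredients have precedents. Averaging a squared discrepancy over lines to obtain a sum over pairs is Alexander's approach to half-planes \cite{Alexander}; see also \cite{CMS}. Building a kernel out of dilated test sets is in the spirit of Schmidt's integral equation method \cite{Schmidt69}. Gaining from the diagonal terms of a nonnegative kernel is also the mechanism of the Cassels--Montgomery inequality. No result from these works is used. The example in Theorem \ref{thm:upper} places points on parallel lines of a forbidden direction, as do the lattice examples of \cite{BT,Beretti}, and applies jittered sampling as in Beck's upper bound.

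We choose the random slope in \S\ref{sec:slopes} and prove Theorem \ref{thm:lower} in \S\ref{sec:lower}. The example occupies \S\ref{sec:upper} and plays no part in the lower bound. We write $A\lesssim B$ or $A=O(B)$ when $A\le CB$ with $C$ absolute. In particular, $C$ never depends on $\theta$.

\begin{remark}\label{rem:periodic}
To avoid boundary effects we repeat $P$ vertically. Fix $P$, and write $D=D(P,\RO)$, which is positive. Let $P^*$ consist of the points $p+(0,k)$ with $p\in P$ and $k\in\mathbb Z$, counted with multiplicity. These points lie in the band $V=[0,1]\times\mathbb R$. Suppose that $R\in\RO$ and that the projection of $R\cap V$ to the $y$-axis has length less than $1$. Then $R$ meets at most two of the squares $[0,1]\times[k,k+1]$, so
\begin{equation}\label{eq:2D}
\big|\,|P^*\cap R|-N\vol(R\cap V)\big|\le 2D .
\end{equation}
\end{remark}

\section{Random slopes and dilated boxes}\label{sec:slopes}

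We choose the slope so that the average of a random line through the origin is a positive combination of axis-parallel boxes. Let $B=[1,2]\times[0,\theta]$ and define
\[
w(z)=\frac1{\theta\ln2}\int_{-\infty}^{\infty}\one_{rB}(z)\,\frac{dr}{r^2},\qquad z\in\mathbb R^2 .
\]
Note that $w$ vanishes on the $y$-axis.

\begin{proposition}\label{p:kernel}
The function $w$ has the following properties.
\begin{enumerate}[(i)]
\item The function $w(1,\cdot)$ is a probability density supported in $[0,\theta]$. If $s$ has this density and $x\ne0$, then $sx$ has density $w(x,\cdot)$.
\item For every $z\in V$,
\[
\sum_{q\in P^*}w(q-z)\ge N-9\sqrt{ND/\theta}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $(1,s)\in rB$ exactly when $\frac12\le r\le1$ and $0\le s\le r\theta$. Since $\int_{1/2}^1 r\theta\,r^{-2}dr=\theta\ln2$, the first claim follows. The substitution $r\mapsto xr$ gives $w(x,y)=|x|^{-1}w(1,y/x)$, which is the second.

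(ii) The box $R_r=z+rB$ has area $\theta r^2$. It meets $V$ only if $|r|\le1$, and then its height is less than $1$. By \eqref{eq:2D}, and because a count is nonnegative,
\[
N\vol(R_r\cap V)-|P^*\cap R_r|\le\min(2D,\,N\theta r^2).
\]
Integrate against $dr/(r^2\theta\ln 2)$. Part (i) gives $\int_Vw(q-z)\,dq=1$, so
\[
N-\sum_{q\in P^*}w(q-z)\le\frac1{\theta\ln2}\int_{-\infty}^\infty\min\Big(\frac{2D}{r^2},N\theta\Big)dr=\frac{4\sqrt{2DN\theta}}{\theta\ln2}\le9\sqrt{ND/\theta}.\qedhere
\]
\end{proof}

\section{Discrepancy over an interval of rotations}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Keep the notation of Remark \ref{rem:periodic} and set $a=8D^2/N$. If $a>\frac15$, then $D>\sqrt{N/40}$ and we are done. Otherwise $\theta+a<1$. Let $s$ be a random slope with density $w(1,\cdot)$, and let $f_s(t)$ be the number of points of $P^*$ in the strip
\[
\{(x,y)\in V:\ t\le y-sx\le t+a\}.
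\]
This strip has area $a$ and height at most $\theta+a$. Since $0\le\arctan s\le\theta$, it is the intersection of $V$ with a long rectangle in $\RO$. Hence \eqref{eq:2D} gives
\begin{equation}\label{eq:strip}
|f_s(t)-Na|\le2D .
\end{equation}
The function $f_s$ has period $1$, and $p=(p_1,p_2)$ lies in the strip exactly when $t=p_2-sp_1-u$ with $u\in[0,a]$. Therefore
\begin{equation}\label{eq:moments}
\int_0^1f_s(t)\,dt=Na,\qquad \int_0^1f_s(t)^2\,dt=\sum_{p\in P}\int_0^af_s(p_2-sp_1-u)\,du .
\end{equation}

Fix $p$ and $u$. A point $q\in P^*$ is counted by $f_s(p_2-sp_1-u)$ exactly when $s(q_1-p_1)=q_2-p_2-v$ for some $v\in[-u,a-u]$. If $q_1\ne p_1$, Proposition \ref{p:kernel}(i) shows that this event has probability
\[
\int_{-u}^{a-u}w\big(q-p-(0,v)\big)\,dv .
\]
If $q_1=p_1$ this integral is zero, and yet $q=p$ is always counted. Summing over $q$ and using Proposition \ref{p:kernel}(ii) with $z=p+(0,v)$, we get
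\[
\E f_s(p_2-sp_1-u)\ge 1+Na-9a\sqrt{ND/\theta}.
\]
With \eqref{eq:strip} and \eqref{eq:moments}, this yields
\[
4D^2\ge\E\int_0^1(f_s-Na)^2\,dt=\E\int_0^1f_s^2\,dt-(Na)^2\ge Na\Big(1-9a\sqrt{ND/\theta}\Big).
\]
Since $Na=8D^2$, it follows that $9a\sqrt{ND/\theta}\ge\frac12$, that is, $144^2D^5\ge\theta N$. As $144^2<8^5$, the theorem is proved. \qed

\subsection{The dependence on the length of the interval}\label{sec:upper}

We turn to Theorem \ref{thm:upper} and Corollary \ref{cor:false}.

\begin{remark}\label{rem:gap}
The uniformity in $\theta$ is lost at one step of \cite[\S3.2]{BM}. A Fourier estimate valid in a sector of aperture $\theta$ is applied to all frequencies $m$ with $|m|\ge Y$ in a union of rectangles of width $Y$ centered at the origin. These rectangles, however, protrude from the sector out to distance about $Y/\theta$. For fixed $\theta$ this affects only the constant.
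\end{remark}

Let $M,n,\theta,N$ be as in Theorem \ref{thm:upper}, and put
\[
L=(nM)^2,\qquad K=LM,\qquad b=\lceil\log_2N\rceil,\qquad d=\lceil M/(2b)\rceil .
\]
Then $N=nK^2$, and we need a set with discrepancy $O(nM\log N)$. Below, $Q$ denotes a set $R\cap[0,1]^2$ with $R\in\RO$. It is a convex polygon with at most eight sides. Each side has direction $(1,s)$ or $(s,1)$, where $|s|\le\tan\theta\le\frac1{3M}$.

Let $F=G/\int_0^1G$ be the Jackson-type kernel given by
\[
G(u)=\Big(\frac{\sin\pi du}{d\sin\pi u}\Big)^{2b}.
\]
It is a nonnegative trigonometric polynomial of degree $b(d-1)<M/2$. We have $G\ge4^{-b}$ for $|u|\le\frac1{2d}$, and $G\le16^{-b}$ for $\frac2d<|u|\le\frac12$. Hence
\begin{equation}\label{eq:tail}
\int_{2/d<|u|\le1/2}F(u)\,du\le d\,4^{-b}\le\frac1N .
\end{equation}

Identify $[0,1)^2$ with the torus. For integers $0\le k,l<K$ consider the diagonal segment
\begin{equation}\label{eq:segments}
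\Big(y+\frac kK,\;y\Big)\bmod1,\qquad y=\frac{l+u-k/M}{K},\qquad -\tfrac12\le u\le\tfrac12 .
\end{equation}
These $K^2$ segments overlap only at endpoints. Let $\nu$ be the probability measure equal to $K^{-2}F(u)\,du$ on each of them. A point where $\partial Q$ meets a segment will be called a \emph{crossing}. It is \emph{central} if its parameter satisfies $|u|\le2/d$.

\begin{lemma}\label{lem:measure}
For every $Q$,
\begin{enumerate}[(i)]
\item $N|\nu(Q)-\vol(Q)|\lesssim nM$;
\item there are $O(K)$ crossings, of which $O(L\log N)$ are central.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We compute $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot z}d\nu(z)$ for $\xi\in\mathbb Z^2$ from \eqref{eq:segments}. The sum over $l$ vanishes unless $\xi_1+\xi_2=jK$ with $j\in\mathbb Z$. In that case the integral in $u$ is $\widehat F(j)$, and the sum over $k$ vanishes unless $\xi_1\equiv jL\pmod K$. Thus $\widehat\nu$ is supported on the frequencies
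\begin{equation}\label{eq:spectrum}
\xi=K\Big(\alpha+\frac jM,\ \beta-\frac jM\Big),\qquad \alpha,\beta\in\mathbb Z,\quad j=\alpha+\beta,\quad |j|\le\frac M2 .
\end{equation}

Let $\xi\neq0$ be such a frequency. Both $|\xi_1|$ and $|\xi_2|$ are at least $K|j|/M=|\xi_1+\xi_2|/M$, so each is at most $M+1$ times the other. For $|s|\le\frac1{3M}$ it follows that
\[
|\xi_1+s\xi_2|\ge\tfrac12|\xi_1|,\qquad |s\xi_1+\xi_2|\ge\tfrac12|\xi_2|\ge|s\xi_1| .
\]
By Green's formula, $2\pi i\xi_2\widehat{\one}_Q(\xi)=\oint_{\partial Q}e^{-2\pi i\xi\cdot z}\,dx$. A side with direction $v$ contributes at most $|v_1|/(\pi|\xi\cdot v|)\le2/(\pi|\xi_1|)$ to this integral. Hence $|\widehat{\one}_Q(\xi)|\le1/|\xi_1\xi_2|$.

Since $\nu(\partial Q)=0$, the Fej\'er means of $\one_Q$ converge to $\one_Q$ boundedly and $\nu$-almost everywhere. Therefore $|\nu(Q)-\vol(Q)|$ is at most the sum of $1/|\xi_1\xi_2|$ over the nonzero frequencies \eqref{eq:spectrum}. Separating the terms with $\alpha\beta=0$, we obtain
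\[
|\nu(Q)-\vol(Q)|\lesssim\frac1{K^2}\sum_{j\ne0}\frac M{j^2}+\frac1{K^2}\sum_{|j|\le M/2}\ \sum_{\alpha\ne0,j}\frac1{|\alpha||j-\alpha|}\lesssim\frac M{K^2}=\frac{nM}N ,
\]
where the inner sum is $O(1)$ by the Cauchy--Schwarz inequality.

(ii) In the unit square the segments lie on the lines $x-y=k/K$ with $k\in\mathbb Z$, $|k|\le K$. A side of $Q$ meets each of these at most once, so there are $O(K)$ crossings. Since $M$ divides $K$, the parameter of a point on the $k$th line is $u\equiv Ky+k/M\pmod1$. Solving for $y$ along a side $y=sx+t$ or $x=sy+t$ gives
\[
u\equiv u_0+k\Big(\frac1M\pm\frac s{1-s}\Big)\pmod 1,
\]
where $u_0$ and the sign depend only on the side. The right-hand side is an arithmetic progression in $k$ with step between $\frac1{2M}$ and $\frac3{2M}$. It spans an interval of length at most $3L$, so it comes within $2/d$ of only $O(L)$ integers. Each of these integers accounts for at most $8M/d+1\le16b+1$ terms.
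\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Cut each segment into $n$ consecutive pieces of $\nu$-measure $1/N$. Choose one point from each piece, independently, according to the restriction of $N\nu$. Almost surely this gives a set $P$ of $N$ distinct points. For fixed $Q$, the count $Z=|P\cap Q|$ is a sum of independent indicators, and $\E Z=N\nu(Q)$.

A piece without crossings contributes nothing to the variance of $Z$. A piece with a central crossing contributes at most $1$. In any other piece, the part with $|u|\le2/d$ lies wholly inside or wholly outside $Q$. By \eqref{eq:tail}, such a piece contributes at most $n/N=K^{-2}$. Each crossing belongs to at most two pieces, so Lemma \ref{lem:measure}(ii) gives $\operatorname{Var}Z\lesssim L\log N$. Bernstein's inequality for sums of independent indicators states that
\[
\mathbb P\big(|Z-\E Z|\ge\lambda\big)\le2\exp\Big(-\frac{\lambda^2}{2\operatorname{Var}Z+2\lambda/3}\Big),\qquad\lambda>0 .
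\]
Take $\lambda$ to be a large constant times $\sqrt L\log N=nM\log N$. By the union bound and Lemma \ref{lem:measure}(i), for any prescribed family of $O(N^5)$ sets $Q$ there is a choice of $P$ such that, throughout the family,
\begin{equation}\label{eq:final}
\big|\,|P\cap Q|-N\vol(Q)\big|\lesssim nM\log N .
\end{equation}

It remains to choose the family. A nonempty $Q$ is described by an angle $\omega\in\Omega$ and by four bounds in $[-2,2]$ on the coordinates rotated by $\omega$. Round $\omega$ towards zero to a multiple of $1/N$. On the unit square this changes the rotated coordinates by less than $2/N$. Then move the four bounds to multiples of $1/N$, by amounts between $2/N$ and $3/N$, either all inwards or all outwards. This produces sets $Q^-\subset Q\subset Q^+$ from a fixed family of size $O(N^5)$, with $\vol(Q^+\setminus Q^-)\lesssim1/N$. Hence \eqref{eq:final} for this family implies \eqref{eq:final} for every $Q$.
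\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
Given $\gamma>0$ and an exponent $A$, fix an integer $k\ge0$ with $5k+6>A$. For $A=5$ one can take $k=0$. Apply Theorem \ref{thm:upper} with $n=M^k$. For large $M$ we have $N=M^{5k+6}\ge\gamma\theta^{-A}$, whereas
\[
N^{-1/5}D(N,\RO)\lesssim(5k+6)\,M^{-1/5}\log M\longrightarrow0\qquad(M\to\infty).\qedhere
\]
\end{proof}

Theorem \ref{thm:upper} with $M=2$ also shows that, for $\theta\le\frac18$, the exponent $\frac15$ cannot be raised for the extremal discrepancy. This question was asked in \cite{BM} and was answered for the quadratic discrepancy in \cite{Beretti}. The logarithmic gap between Theorems \ref{thm:lower} and \ref{thm:upper} remains. In particular, we neither prove nor refute the variant of \eqref{eq:claim} in which $c$ is absolute but $\gamma$ may depend arbitrarily on $\theta$. The argument of \cite{BM} does not give this variant either, since the loss described in Remark \ref{rem:gap} persists as $N\to\infty$. By Corollary \ref{cor:false}, such a $\gamma$ could not be bounded by any power of $1/\theta$.

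\end{document}
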